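\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ld}{\lambda}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\osc}{osc}
\let\Re\relax
\DeclareMathOperator{\Re}{Re}

\begin{document}

\title[Sharp phase transition for focusing NLS]
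{The sharp phase transition for invariant measures of the focusing
Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large torus limit of the Gibbs measure for the
one-dimensional focusing Schr\"odinger equation with power $2<p<6$, for every
size of the nonlinearity and every mass density. At the critical scaling,
Tolomeo and Weber (2023) proved that very weak and very strong couplings
behave differently. We show that there is exactly one transition and that it
is of first order, and we compute the threshold and the limit on either side
of it. At the threshold itself, a typical sample contains a soliton if and
only if $p\ge4$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the infinite volume behaviour of the Gibbs
measures that Lebowitz, Rose and Speer \cite{LRS} associated with the focusing
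nonlinear Schr\"odinger equation
\[
iu_t+\Delta u+\beta|u|^{p-2}u=0 .
\]
This equation conserves the energy and the mass,
\[
H(u)=\frac12\int|\partial_xu|^2-\frac\beta p\int|u|^p,\qquad M(u)=\int|u|^2 .
\]
Since $H$ is unbounded below, the weight $e^{-H}$ is restricted to a sublevel
set of $M$. Following Tolomeo and Weber \cite{TW}, we work on $L\T=\R/L\Z$ and
let both the cutoff and the coupling depend on $L$. Formally,
\begin{equation}\label{Gibbs}
d\rho_L(u)\propto\exp\Big(\frac{\beta}{pL^\gamma}\int|u|^p
-\frac12\int|\partial_xu|^2-\frac\alpha2\int|u|^2\Big)
\1_{\{M(u)\le\NN L\}}\,du .
\end{equation}
It is shown in \cite{TW} that the exponent $\gamma=\frac p2-1$ is critical,
and that for this exponent small and large values of $\beta$ behave
differently as $L\to\infty$. Our aim is to find the limit of $\rho_L$ for all
values of the parameters.

Two families of objects enter the answer. For $\ld>0$, let $\mu_\ld$ be the
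Ornstein--Uhlenbeck measure on $C(\R;\C)$ with mass parameter $\ld$. Its real
and imaginary parts are independent centred Gaussian processes with covariance
$(\ld-\Delta)^{-1}$, and its mass density is $\E|u(0)|^2=\ld^{-1/2}$. Next, let
\[
Q_\ld(x)=a_\ld\cosh\Big(\frac{p-2}2\sqrt\ld\,x\Big)^{-\frac2{p-2}},\qquad
a_\ld=\Big(\frac{p\ld}{2\beta}\Big)^{\frac1{p-2}},
\]
be the soliton, which solves $-Q''+\ld Q=\beta Q^{p-1}$. Its mass is
\[
m(\ld)=m_p\,\beta^{-\frac2{p-2}}\ld^{\frac{6-p}{2(p-2)}},
\]
where $m_p$ is the value for $\beta=\ld=1$. Finally, set
$\ld_0=\max(\alpha,\NN^{-2})$, and define $\ld_c$ and $\beta_c$ by
\begin{equation}\label{betac}
\begin{gathered}
\sqrt{\ld_c}=\frac{4+\sqrt{(p-2)^2+(6-p)(p+2)(\NN\sqrt\alpha-1)_+^2}}
{(6-p)\NN},\\
\beta_c=\ld_c\Big(\frac{m_p}{\NN\sqrt{\ld_c}-1}\Big)^{\frac p2-1}.
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:list}
Let $2<p<6$ and $\alpha,\beta,\NN>0$. As $L\to\infty$, the measure $\rho_L$
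behaves as follows.
\begin{itemize}
\item[(i)] \textup{(supercritical case)} Let $\gamma<\frac p2-1$ and
$\ell=L^{-\frac{p-2-2\gamma}{6-p}}$. The law of $\ell^{-1/2}u(\ell\,\cdot)$
under $\rho_L$ converges to $\mu_{\ld_*}$, where $m(\ld_*)=\NN$.
\item[(ii)] \textup{(critical case, strong nonlinearity)} Let
$\gamma=\frac p2-1$ and $\beta>\beta_c$. Then $\rho_L\to\mu_{\ld_*}$, where
$\ld_*>\ld_c>\ld_0$ is the larger of the two solutions of
\begin{equation}\label{balance}
m(\ld)+\ld^{-\frac12}=\NN .
\end{equation}
With probability tending to $1$, the function $L^{-1/2}u$ is uniformly close
to $Q_{\ld_*}$, up to a translation and a phase.
\item[(iii)] \textup{(critical case, weak nonlinearity)} Let
$\gamma=\frac p2-1$ and $\beta<\beta_c$. Then $\rho_L\to\mu_{\ld_0}$, and
$L^{-1/2}\|u\|_{L^\infty}\to0$ in probability.
\item[(iv)] \textup{(critical case, threshold)} Let $\gamma=\frac p2-1$ and
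$\beta=\beta_c$. If $p<4$, the conclusions of \textup{(iii)} hold. If $p\ge4$,
those of \textup{(ii)} hold, with $\ld_*=\ld_c$.
\item[(v)] \textup{(subcritical case)} Let $\gamma>\frac p2-1$. Then the
conclusions of \textup{(iii)} hold for every $\beta$.
\end{itemize}
Here functions are extended periodically to $\R$, and measures converge
locally in total variation: the laws of the restrictions to any bounded
interval converge in total variation.
\end{theorem}

For example, if $p=4$ and $\NN\sqrt\alpha\le1$, then $\beta_c=18/\NN^2$. At
this value a soliton carrying two thirds of the mass appears, and the mass
parameter of the limit jumps from $1/\NN^2$ to $9/\NN^2$.

We obtain Theorem \ref{thm:list} from three more detailed results:
\begin{itemize}
\item parts (i) and (ii) are contained in Theorem \ref{thm:soliton};
\item parts (iii) and (v) are contained in Theorem \ref{thm:diffuse};
\item part (iv) is contained in Theorem \ref{thm:threshold}.
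\end{itemize}

The question of a phase transition goes back to the simulations in \cite{LRS}.
The case $p=4$, $\gamma=0$ was considered by McKean \cite{McK} and settled by
Rider \cite{Rider}, who showed that $\rho_L$ collapses to $\delta_0$. The
result closest to ours is \cite[Theorem 1.1]{TW}. It gives this collapse, and
concentration around a soliton, for all $\gamma<\frac p2-1$. When $\NN$
exceeds the mass density of $\mu_\alpha$, it gives $\rho_L\to\mu_\alpha$ in
the subcritical case, and in the critical case for $\beta\ll1$. In the
critical case with $\beta\gg1$, it shows that $\mu_\alpha$ is not a limit
point. Theorem \ref{thm:list} closes the gap between $\beta\ll1$ and
$\beta\gg1$, proves that the limit always exists, identifies it, and removes
the condition on $\NN$. It also finds the nontrivial limit behind the collapse
to $\delta_0$.

For $p=4$ and $\gamma=0$, Seong and Sosoe \cite{SS} proved that the
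fluctuations around the soliton converge to white noise. Their theorem
concerns distances of order $1$, whereas (i) concerns distances of order
$\ell$. In \cite[Remark 1.5]{SS} they anticipate the change of mass parameter
in (v), and ask about the critical case in the presence of a soliton. They
also announce a forthcoming study of the critical case by Tolomeo and Weber,
which we have not seen.

The idea that the mass is shared between a soliton and a Gaussian background
is known from lattice models in dimension at least three. There, Chatterjee
and Kirkpatrick \cite{CK} found a first order transition, and Dey, Kirkpatrick
and Krishnan \cite{DKK} computed the free energy under the analogue of the
critical scaling. For $p>4$, Krishnan and Ray \cite{KR} described the local
limits. In their soliton phase these are subsequential and have a possibly
random mass parameter, and the transition curve itself is left open. A related
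balance of masses occurs for $p=6$ on a fixed torus \cite{ZZZ}.

\subsection{Construction of the measure and transfer operator formulation}

For $\ld,T>0$, let $\mu_{\ld,T}$ be the law of
\begin{equation}\label{series}
\ph(x)=\sum_{k\in\Z}\frac{\mathbf g_k}{\sqrt{\ld+\xi_k^2}}\,
\frac{e^{i\xi_kx}}{\sqrt T},\qquad \xi_k=\frac{2\pi k}T,
\end{equation}
where the real and imaginary parts of the $\mathbf g_k$ are independent
$N(0,1)$ variables.\footnote{This normalisation matches the density
\eqref{Gibbs}. The computations in \cite{TW} use $\E|\mathbf g_k|^2=1$.
Parameters $(\beta,\NN)$ in that convention correspond to
$(2^{-p/2}\beta,2\NN)$ in ours, so their condition $\NN>1/(2\sqrt\alpha)$
reads $\NN>1/\sqrt\alpha$ here.} The meaning of \eqref{Gibbs} is
\[
\rho_L=\frac1{Z_L}\exp\Big(\frac\beta{pL^\gamma}\int|u|^p\Big)
\1_{\{M(u)\le\NN L\}}\,\mu_{\alpha,L},
\]
where $Z_L<\infty$ by \cite{LRS,Bo}.

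For $\gamma\le\frac p2-1$ we measure lengths in units of the soliton width.
Put
\[
\ell=L^{-\frac{p-2-2\gamma}{6-p}},\quad T=\frac L\ell,\quad
S=\frac L{\ell^2},\quad \tilde\alpha=\alpha\ell^2,\quad
g=\beta S^{1-\frac p2}.
\]
Then $L\le T\le S=T^2/L$ and $g\to0$. The law of
$v=\ell^{-1/2}u(\ell\,\cdot)$ under $\rho_L$ is $\nu_L=Z/Z_L$, where $Z$ is
the finite measure on $C(T\T)$ given by
\[
Z=e^{V(v)}\1_{\{M(v)\le\NN S\}}\,\mu_{\tilde\alpha,T},\qquad
V(v)=\frac gp\int_{T\T}|v|^p .
\]
In the critical case $\ell=1$, $S=T=L$ and $\nu_L=\rho_L$.

The analysis in \cite{TW} rests on the Bou\'e--Dupuis formula. We need to know
$Z_L$ up to errors far smaller than $e^{o(S)}$, and we proceed differently. We
sort configurations by the single number
\begin{equation}\label{Lambda}
\Lambda(v)=\frac{2g}p\|v\|_{L^\infty}^{p-2},
\end{equation}
which is the value of $\ld$ for which $\sqrt SQ_\ld$ is as tall as $v$. On the
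set where $\Lambda$ is just below $\ld$, we bound the mass cutoff by
$\exp(\frac{\ld-\tilde\alpha}2(\NN S-M))$. This turns $Z$ into a Feynman--Kac
measure with potential
\begin{equation}\label{U}
U_\ld(z)=\frac\ld2|z|^2-\frac gp|z|^p ,
\end{equation}
and this potential is \emph{nonnegative} on the range of $v$. The soliton is
then a tunnelling event for $-\frac12\Delta+U_\ld$. The weighted $L^2$
estimates of Agmon \cite{Agmon} and Davies \cite{Davies} bound its cost with a
loss that is only polynomial in $L$.

The resulting formulas involve the functions
\begin{equation}\label{Gdb}
\begin{gathered}
G_\ell(\ld)=\frac\NN2(\ld-\tilde\alpha)
-\ell\big(\sqrt\ld-\sqrt{\tilde\alpha}\big),\\
d(\ld)=\frac{p-2}{p+2}\,\ld\,m(\ld),\qquad
b(\ld)=\frac1p\,\Gamma\Big(1+\frac p2\Big)\ld^{-\frac p4}.
\end{gathered}
\end{equation}
Here $G_\ell$ comes from changing the mass parameter to $\ld$, $d(\ld)$ is the
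action of $Q_\ld$, and $b(\ld)$ is the mean of $\frac1p|u(0)|^p$ under
$\mu_\ld$.

\subsection{Supercritical case and strongly nonlinear critical case: a soliton
on a Gaussian background}

\begin{theorem}[Soliton phase]\label{thm:soliton}
Let $\gamma<\frac p2-1$, or let $\gamma=\frac p2-1$ and $\beta>\beta_c$. Let
$\ld_*$ be as in Theorem \ref{thm:list}, and for large $L$ let $\ld_L$ be the
larger solution of $m(\ld)+\ell\ld^{-1/2}=\NN$. Then $\nu_L\to\mu_{\ld_*}$
locally in total variation, and
\[
\log Z_L=S\big(G_\ell(\ld_L)-d(\ld_L)\big)+gT\big(b(\ld_*)+o(1)\big)
+O(\log L).
\]
Moreover, for $2<q\le\infty$, and also for $q=2$ if $\gamma<\frac p2-1$,
\begin{equation}\label{shape}
\inf_{y,\theta\in\R}\big\|S^{-\frac12}e^{i\theta}v(y+\cdot)-Q_{\ld_*}
\big\|_{L^q([-T/2,T/2])}\to0\quad\text{in probability.}
\end{equation}
\end{theorem}

In the supercritical case this contains the collapse proved in \cite{TW}.
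Indeed, $u(0)=\ell^{1/2}v(0)\to0$ in probability, and $\E|u(0)|^2\le\NN$ by
translation invariance. Hence $\E\int_{-K}^K|u|\to0$ for every $K$.

\subsection{Weakly nonlinear critical case and subcritical case}

Below the threshold there is no soliton. The only trace of the cutoff is that
the mass parameter rises to $\NN^{-2}$ when $\mu_\alpha$ has too much mass.

\begin{theorem}[Diffuse phase]\label{thm:diffuse}
Let $\gamma=\frac p2-1$ and $\beta<\beta_c$. Then $\rho_L\to\mu_{\ld_0}$
locally in total variation, $L^{-1/2}\|u\|_{L^\infty}\to0$ in probability, and
\[
\log Z_L=LG_1(\ld_0)+\beta L^{2-\frac p2}\big(b(\ld_0)+o(1)\big)+O(\log L).
\]
The two convergence statements also hold for $\gamma>\frac p2-1$ and all
$\beta>0$.
\end{theorem}

\subsection{Critical case at the threshold}

At $\beta=\beta_c$ the terms of order $L$ in the two expansions agree, and two
smaller effects compete. The diffuse phase has the denser background, so it
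gains more from the term of order $L^{2-p/2}$. The soliton can sit anywhere on
the torus, which gains a power of $L$. The first effect wins exactly when
$p<4$.

Let $Q_c$ be the soliton with parameters $(\beta_c,\ld_c)$, and set
\[
\kappa=\frac1p\int_\R Q_c^p,\qquad
\pi_L(\beta)=\rho_L\Big(\|u\|_{L^\infty}>\tfrac12\sqrt L\,Q_c(0)\Big).
\]
By Lemma \ref{lem:var} below, the derivative in $\beta$ of
$\lim L^{-1}\log Z_L$ jumps from $0$ to $\kappa$ at $\beta_c$. The transition
is therefore of first order.

\begin{theorem}[Threshold and coexistence]\label{thm:threshold}
Let $\gamma=\frac p2-1$.
\begin{enumerate}
\item At $\beta=\beta_c$, the conclusions of Theorem \ref{thm:diffuse} hold if
$p<4$, and those of Theorem \ref{thm:soliton} hold with $\ld_*=\ld_c$ if
$p\ge4$.
\item There are couplings $\beta_L^*\to\beta_c$ with
$\pi_L(\beta_L^*)=\frac12$ for large $L$. Any such family satisfies, for some
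$c,C>0$ and large $L$,
\begin{align*}
&\beta_L^*-\beta_c=\Big(\frac{\beta_c}\kappa\big(b(\ld_0)-b(\ld_c)\big)
+o(1)\Big)L^{1-\frac p2}&&\text{if }p<4,\\
&c\,\frac{\log L}L\le\beta_c-\beta_L^*\le C\,\frac{\log L}L&&\text{if }p\ge4.
\end{align*}
\item For $t\in\R$ and $\beta=\beta_L^*+t/L$, we have
\[
\rho_L\to\frac{\mu_{\ld_0}+e^{\kappa t}\mu_{\ld_c}}{1+e^{\kappa t}}
\quad\text{locally in total variation.}
\]
\end{enumerate}
\end{theorem}

The weights in (3) have the form familiar from finite size scaling at first
order transitions of spin systems \cite{BK}. We do not determine the constant
in front of $\log L/L$ in (2).

\subsection{Structure of the paper}

Section \ref{sec:prelim} fixes notation, discards irregular configurations and
solves the deterministic problems. Section \ref{sec:transfer} proves the upper
bound on which all cases rest. Theorems \ref{thm:soliton}, \ref{thm:diffuse}
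and \ref{thm:threshold} are proved in Sections \ref{sec:soliton},
\ref{sec:diffuse} and \ref{sec:threshold}. Appendix \ref{app} collects the
Gaussian estimates.

\section{Preliminaries}\label{sec:prelim}

Unless stated otherwise, $\gamma\le\frac p2-1$ and $L$ is large. With Theorem
\ref{thm:threshold} in mind, we allow $\beta=\beta_L$ to vary, with
$\beta_L\to\beta_\infty\in(0,\infty)$. Then $\ld_*$, $Q_{\ld_*}$, $a_{\ld_*}$,
$m(\ld_*)$ and $d(\ld_*)$ refer to $\beta_\infty$. Estimates involving $\ld$
are uniform on compact subsets of $(0,\infty)$.

An \emph{observable} is a Borel map $F:C([0,K];\C)\to[-1,1]$, where $K\ge1$ is
fixed. We write $\mu(F)$ for its integral, and set
\[
\overline F(v)=\frac1T\int_0^TF(v(y+\cdot))\,dy .
\]
Constants $c,C>0$ and $o(1)$ terms may depend on $K$, but never on $F$. If the
event $E$ is translation invariant, then $F$ and $\overline F$ have the same
mean under $\nu_L(\cdot\,|E)$. Hence $\nu_L(\cdot\,|E)\to\mu_\ld$ locally in
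total variation as soon as
\begin{equation}\label{criterion}
\sup_F\nu_L\big(|\overline F-\mu_\ld(F)|>\eps\,\big|\,E\big)\to0
\quad\text{for all }K\ge1,\ \eps>0 .
\end{equation}

We use the following facts about the harmonic oscillator and the Feynman--Kac
formula, see \cite{Simon}. The two lowest eigenvalues of
$-\frac12\Delta+\frac\ld2|z|^2$ on $\C=\R^2$ are $\sqrt\ld$, which is simple,
and $2\sqrt\ld$. The ground state is
$\omega_\ld(z)=(\sqrt\ld/\pi)^{1/2}e^{-\sqrt\ld|z|^2/2}$. If $B$ is a planar
Brownian motion started at $z$ under $\E_z$, then
\begin{equation}\label{FKOU}
\mu_\ld(F)=e^{K\sqrt\ld}\int_\C\E_z\Big[\omega_\ld(B_0)F(B)\,
e^{-\frac\ld2\int_0^K|B|^2}\omega_\ld(B_K)\Big]dz .
\end{equation}
In particular, $\ld\mapsto\mu_\ld(F)$ is continuous, uniformly in $F$. Let
$\W_T$ be the Brownian loop measure, that is, the law of the Brownian bridge
from $z$ to $z$ of duration $T$, integrated against $dz/(2\pi T)$. Then
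\[
\mu_{\ld,T}=\big(2\sinh(T\sqrt\ld/2)\big)^2e^{-\frac\ld2M}\,\W_T .
\]
Since $T\sqrt{\tilde\alpha}=L\sqrt\alpha\to\infty$ and $T=\ell S$, this gives
\begin{equation}\label{tilt}
Z=(1+o(1))\,e^{SG_\ell(\ld)}\,e^{V-\frac{\ld-\tilde\alpha}2(\NN S-M)}
\1_{\{M\le\NN S\}}\,\mu_{\ld,T}.
\end{equation}
For $\ld\ge\tilde\alpha$ it also gives the inequality of measures
\begin{equation}\label{dominate}
Z\le e^{SG_\ell(\ld)+T\sqrt\ld}\,e^{-\int_0^TU_\ld(v)}\,\W_T .
\end{equation}

\subsection{Regular configurations}

Write $\osc_h(v)=\sup_{|x-y|\le h}|v(x)-v(y)|$.

\begin{lemma}\label{lem:apriori}
If $A$ is a large enough constant, then the event
\[
\Omega=\big\{M(v)\le\NN S,\ \|v\|_{L^\infty}\le A\sqrt S,\
\osc_{S^{-3}}(v)\le S^{-\frac12}\big\}
\]
satisfies $Z(\Omega^c)\le e^{-(1+\sqrt{\ld_0})S}$. On $\Omega$ we have
$\Lambda\le C$ and $V\le CS$.
\end{lemma}

\begin{proof}
Suppose that $M(v)\le\NN S$ and $a\sqrt S<\|v\|_{L^\infty}\le2a\sqrt S$, with
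$a\ge A$. Then
\[
V\le\frac gp\|v\|_{L^\infty}^{p-2}M\le Ca^{p-2}S .
\]
Every interval of length $h=4\NN/a^2$ contains a point where
$|v|\le a\sqrt S/2$, so $\osc_h(v)>a\sqrt S/2$. By \eqref{modulus}, these
configurations have $Z$-measure at most
\[
CTa^2\exp(Ca^{p-2}S-ca^4S).
\]
Since $p-2<4$, the sum over $a=2^jA$, $j\ge0$, is at most $e^{-cA^4S}$ for
large $A$. On the remaining part of $\Omega^c$ we have $V\le CS$ and
$\osc_{S^{-3}}(v)>S^{-1/2}$. By \eqref{modulus}, its measure is at most
$CTS^3e^{CS-cS^2}$.
\end{proof}

\subsection{Analysis of the deterministic variational problems}

Let
\[
\|h\|_\ld^2=\int|h'|^2+\ld|h|^2,\qquad
\cA_\ld(h)=\frac12\|h\|_\ld^2-\frac\beta p\int|h|^p,\qquad
\sigma=\frac{p+2}{2(p-2)}>1 .
\]
By scaling, $\cA_\ld(Q_\ld)$ is a multiple of $\beta^{-2/(p-2)}\ld^\sigma$.
Since $Q_\ld$ is a critical point of $\cA_\ld$, the derivative of this
quantity in $\ld$ is $m(\ld)/2$. Therefore
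\[
\cA_\ld(Q_\ld)=d(\ld),\qquad \partial_\ld d=\frac m2,\qquad
\partial_\beta d=-\frac1p\int Q_\ld^p .
\]
The identity $(Q_\ld')^2=\ld Q_\ld^2-\frac{2\beta}pQ_\ld^p$ also gives
\begin{equation}\label{dint}
d(\ld)=2\int_0^{a_\ld}\Big(\ld s^2-\frac{2\beta}ps^p\Big)^{\frac12}ds .
\end{equation}

We shall maximise $G_\ell-d$, whose derivative is
$\frac12(\NN-\ell\ld^{-1/2}-m(\ld))$. The function $\ell\ld^{-1/2}+m(\ld)$ is
strictly convex in $\log\ld$, and tends to infinity at both ends. So if
$G_\ell-d$ has a local maximum in $(0,\infty)$, then the equation
$m(\ld)+\ell\ld^{-1/2}=\NN$ has exactly two solutions, and the local maximum
is at the larger one.

\begin{lemma}\label{lem:var}
Let $f(\beta)=\max_{\ld\ge\ld_0}(G_1(\ld)-d(\ld))$.
\begin{enumerate}
\item $f(\beta)-G_1(\ld_0)$ has the same sign as $\beta-\beta_c$.
\item For $\beta\ge\beta_c$ the maximiser is unique, and is the larger
solution $\ld_*$ of \eqref{balance}. It is continuous and strictly increasing
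in $\beta$, and equals $\ld_c>\ld_0$ at $\beta_c$.
\item $f'(\beta_c)=\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $G_1$ is strictly increasing on $[\ld_0,\infty)$. Thus
$J(\ld)=\ld^{-\sigma}(G_1(\ld)-G_1(\ld_0))$ vanishes at $\ld_0$, is positive
afterwards, and tends to $0$ at infinity. With $y=\NN\sqrt\ld$, a direct
computation shows that $J'$ has the sign of
\[
-(6-p)y^2+8y-(p+2)\big(1-(\NN\sqrt\alpha-1)_+^2\big).
\]
So the maximum of $J$ on $[\ld_0,\infty)$ is attained only at the larger root,
which corresponds to $\ld=\ld_c$. In particular $\ld_c>\ld_0$. Now
\[
G_1(\ld)-d(\ld)-G_1(\ld_0)
=\ld^\sigma\Big(J(\ld)-\frac{m_p}{2\sigma}\beta^{-\frac2{p-2}}\Big).
\]
Hence $f-G_1(\ld_0)$ changes sign at exactly one value of $\beta$, and for
that value the maximiser is $\ld_c$. It then solves \eqref{balance}, which is
the formula for $\beta_c$ in \eqref{betac}. This proves (1).

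For $\beta\ge\beta_c$ we have $f(\beta)>G_1(\ld_0)-d(\ld_0)$, so every
maximiser is interior. The observation before the lemma identifies it with
$\ld_*$. It increases with $\beta$ because $m$ decreases. By uniqueness,
maximisers for $\beta'$ converge to $\ld_*$ as $\beta'\to\beta$, from either
side. This proves (2).

Finally, $f(\beta)-f(\beta_c)$ lies between the increments in $\beta$ of $-d$
at $\ld_c$ and at a maximiser for $\beta$. Both are
$(\kappa+o(1))(\beta-\beta_c)$, which proves (3).
\end{proof}

We separate the two phases at a level $\ld_-$. In the critical case we take
$\ld_-=\ld_0$. In the supercritical case $G_\ell-d$ converges to
$\NN\ld/2-d(\ld)$. This function is strictly concave, with maximum
$f_\infty>0$ at $\ld_*$, and we take $\ld_-=f_\infty/\NN<\ld_*$. In both cases
$\ld_-\ge\tilde\alpha$, and we define
\[
\cD=\{\Lambda<\ld_-\},\qquad \cS=\{\Lambda\ge\ld_-\},\qquad
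f_L=\max_{\ld\ge\ld_-}\big(G_\ell(\ld)-d(\ld)\big).
\]
Suppose that
\begin{equation}\label{regime}
\gamma<\tfrac p2-1,\qquad\text{or}\qquad
\gamma=\tfrac p2-1\ \text{ and }\ \beta_\infty\ge\beta_c .
\end{equation}
Then $G_\ell-d$ converges locally uniformly on $[\ld_-,\infty)$ to a function
whose only maximiser is $\ld_*>\ld_-$. It also tends to $-\infty$ as
$\ld\to\infty$, uniformly in $L$. It follows that $f_L$ is attained at the
point $\ld_L$ of Theorem \ref{thm:soliton}, that $\ld_L\to\ld_*$, and that for
every $\delta>0$ there is $c_\delta>0$ with
\begin{equation}\label{gap}
G_\ell(\ld)-d(\ld)\le f_L-c_\delta
\quad\text{for }\ld\ge\ld_-,\ |\ld-\ld_*|\ge\delta .
\end{equation}
Note also that $G_1(\ld_0)>-\sqrt{\ld_0}$, and that $f_L>-\sqrt{\ld_0}$ under
\eqref{regime}. By Lemma \ref{lem:apriori}, the contribution of $\Omega^c$
will therefore always be negligible.

The next lemma recognises a soliton from its height, action and mass. Its
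proof is the classical completion of the square of Bogomolny \cite{Bog}.

\begin{lemma}\label{lem:stability}
Fix $\beta,\ld>0$. Let $T_n\to\infty$, and let $h_n\in H^1(T_n\T)$ have
bounded norms. Suppose that $h_n(0)=\|h_n\|_{L^\infty}\to a_\ld$, and that
\[
\limsup_n\cA_\ld(h_n)\le d(\ld),\qquad
\limsup_n\int_{-R}^R|h_n|^2\le m(\ld)\quad\text{for all }R>0 .
\]
Then $\|h_n-Q_\ld\|_{L^\infty([-T_n/2,T_n/2])}\to0$.
\end{lemma}

\begin{proof}
Let $W(s)=(\frac\ld2s^2-\frac\beta ps^p)_+$, $\phi(s)=\int_0^s\sqrt{2W}$ and
$e(h)=\frac12|h'|^2+W(|h|)$. Almost everywhere,
\begin{equation}\label{square}
e(h)\ge\tfrac12\big(|h|'\big)^2+W(|h|)\ge\big|\phi(|h|)'\big| .
\end{equation}
Taking the positive part changes the integrand of $\cA_\ld(h_n)$ by at most
$o(1)|h_n|^2$, so $\limsup\int e(h_n)\le d(\ld)$. Along a subsequence, $h_n$
converges locally uniformly, and weakly in $H^1_{\rm loc}$, to some
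$h\in H^1(\R)$. The limit satisfies $h(0)=\|h\|_{L^\infty}=a_\ld$,
$M(h)\le m(\ld)$ and $\int e(h)\le d(\ld)$.

The total variation of $\phi(|h|)$ is at least $2\phi(a_\ld)$, which equals
$d(\ld)$ by \eqref{dint}. So equality holds throughout \eqref{square}, and
$|h|$ is monotone on each half-line. Thus
$|h|'=-\operatorname{sgn}(x)\sqrt{2W(|h|)}$. As $\sqrt{2W}$ is locally
Lipschitz on $[0,a_\ld)$, the function $|h|$ equals $a_\ld$ on an interval
$[x_-,x_+]\ni0$, and equals $Q_\ld(\cdot-x_\pm)$ on either side. Its mass is
$m(\ld)+a_\ld^2(x_+-x_-)$, which forces $x_\pm=0$. Equality in \eqref{square}
also makes the phase constant. Hence $h=Q_\ld$, and the whole sequence
converges locally uniformly.

By lower semicontinuity on $[-R,R]$,
\[
\limsup_n\int_{R\le|x|\le T_n/2}e(h_n)\le d(\ld)-\int_{-R}^Re(Q_\ld)
=2\phi(Q_\ld(R)).
\]
By \eqref{square}, it follows that $\phi(|h_n|)\le3\phi(Q_\ld(R))+o(1)$
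uniformly on $R\le|x|\le T_n/2$. We conclude by letting $R\to\infty$.
\end{proof}

\section{Upper bounds from the transfer operator}\label{sec:transfer}

Let $r_\ld=a_\ld\sqrt S$, so that
$\{\Lambda<\ld\}=\{\|v\|_{L^\infty}<r_\ld\}$. On the disc $D=\{|z|<r_\ld\}$,
the potential \eqref{U} is
\[
U(z)=U_\ld(z)=\frac\ld2|z|^2\big(1-(|z|/r_\ld)^{p-2}\big).
\]
In particular,
\begin{equation}\label{Ulower}
U(z)\ge c\begin{cases}|z|^2,&|z|\le r_\ld/2,\\
r_\ld(r_\ld-|z|),&r_\ld/2\le|z|\le r_\ld .\end{cases}
\end{equation}
Let $\cH=-\frac12\Delta+U$ on the real space $L^2(D)$, with Dirichlet boundary
conditions. Let $e_0<e_1\le\cdots$ be its eigenvalues, and $\psi>0$ its
normalised ground state. Functions on $D$ are extended by zero, and
$\|\cdot\|$ denotes the norm, or the operator norm, on $L^2$.

\begin{lemma}\label{lem:spectrum}
We have
\[
e_0=\sqrt\ld-g\,b(\ld)+O(g^2),\qquad e_1-e_0\ge c,\qquad
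\|\psi-\omega_\ld\|=O(g),
\]
and $\Tr e^{-t\cH}\le Ce^{-te_0}$ for all $t\ge1$.
\end{lemma}

\begin{proof}
Let $\delta(z)=r_\ld-|z|$. Hardy's inequality on a convex domain \cite{MMP}
states that $\int|\nabla f|^2\ge\frac14\int f^2\delta^{-2}$ for
$f\in H^1_0(D)$. Since $r_\ld\delta+\delta^{-2}\ge r_\ld^{2/3}$, we obtain
from \eqref{Ulower}
\begin{equation}\label{confine}
\langle f,\cH f\rangle\ge\int_\C\frac14|\nabla f|^2
+c\big(|z|^{\frac23}-1\big)f^2 .
\end{equation}
The right side is the form of a fixed operator on $L^2(\C)$. Its semigroup is
trace class by the Golden--Thompson inequality, because $e^{-c|z|^{2/3}}$ is
integrable. The min-max principle gives $\Tr e^{-\cH}\le C$, and hence
$\Tr e^{-t\cH}\le Ce^{-(t-1)e_0}$.

We claim that $e_1\ge2\sqrt\ld-o(1)$. Otherwise, along some sequence,
$\ld\to\bar\ld$ and $e_1\to\bar e<2\sqrt{\bar\ld}$. By \eqref{confine}, the
first two eigenfunctions converge along a subsequence, strongly in $L^2(\C)$
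and weakly in $H^1(\C)$, to an orthonormal pair. Now $U\ge0$ on $D$, and
$U\to\frac{\bar\ld}2|z|^2$ locally uniformly. So on the span of this pair, the
Rayleigh quotient of the harmonic oscillator is at most $\bar e$. This is
impossible, as its second eigenvalue is $2\sqrt{\bar\ld}$.

Let $f$ be $\omega_\ld$, smoothly cut off between the radii $r_\ld/4$ and
$r_\ld/2$, and normalised. Up to an error $O(e^{-cS})$ in $L^2$, we have
$\cH f=(\sqrt\ld-\frac gp|z|^p)f$. Therefore
\[
E:=\langle f,\cH f\rangle=\sqrt\ld-g\,b(\ld)+O(e^{-cS}),\qquad
\|(\cH-E)f\|=O(g).
\]
Expanding $\langle f,(\cH-e_0)(\cH-e_1)f\rangle\ge0$ gives Temple's inequality
\[
0\le E-e_0\le\frac{\|(\cH-E)f\|^2}{e_1-E}=O(g^2).
\]
Finally, $(e_1-e_0)\|f-\langle f,\psi\rangle\psi\|^2\le E-e_0$, which gives
the estimate on $\psi$.
\end{proof}

We next estimate the cost of a tall excursion. Define
\[
\Phi(z)=\int_0^{|z|}\sqrt{2U(s)}\,ds,\qquad \Phi_*=\Phi(r_\ld).
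\]
Set $r_0=0$ and $d(0)=0$. Since $U_\ld\ge U_{\ld'}$ for $\ld\ge\ld'$, the
formula \eqref{dint} gives
\begin{equation}\label{Phid}
2\Phi(r_{\ld'})\ge Sd(\ld')\qquad\text{for }0\le\ld'\le\ld ,
\end{equation}
with equality when $\ld'=\ld$. Let $\chi_r$ be the indicator of
$\{|z|\ge r\}$, and let $\Pi$ be the indicator of $\{\Phi\le\Phi_*/2\}$. By
scaling, the latter set is a disc of radius $c_pr_\ld$, where $c_p>0$ depends
only on $p$.

\begin{lemma}\label{lem:Agmon}
There is $0<R\le C\log S$ such that, for all $t\ge0$ and $0\le r\le r_\ld$,
\[
\big\|e^{-R\cH}\,\Pi\,e^{-t\cH}\chi_r\big\|\le Ce^{-\Phi(r)} .
\]
\end{lemma}

\begin{proof}
Let $w_t$ be a Lipschitz function on $D$ multiplied by a smooth function of
$t$. For $f\in L^2(D)$ and $h_t=e^{-w_t}e^{-t\cH}f$, integration by parts
gives
\[
\frac12\frac d{dt}\|h_t\|^2=-\int_D\frac12|\nabla h_t|^2
+\Big(U-\frac12|\nabla w_t|^2+\partial_tw_t\Big)h_t^2 .
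\]
So if $\frac12|\nabla w|^2-\partial_tw\le U$, then
$\|e^{-w_t}e^{-t\cH}e^{w_0}\|\le1$. The choice $w_t=\Phi$ gives
\begin{equation}\label{Ag1}
\|e^{-\Phi}e^{-t\cH}e^{\Phi}\|\le1 .
\end{equation}

Next let $\Psi=\min(\Phi,\Phi_*-\Phi)$. From $|\nabla\Phi|\le\sqrt\ld|z|$ and
\eqref{Ulower}, we get $c_0\Psi\le U$ for some constant $c_0>0$. Take
$R=(2c_0)^{-1}\log S$, $\vartheta(t)=\tanh(c_0(R-t))$ and
$w_t=\vartheta(t)\Psi$. Then
\[
\tfrac12|\nabla w|^2-\partial_tw=\vartheta^2U+c_0(1-\vartheta^2)\Psi\le U .
\]
Moreover $w_R=0$ and $\Psi-w_0\le2\Psi/S\le C$. Hence
\begin{equation}\label{Ag2}
\|e^{-R\cH}e^\Psi\|\le C .
\end{equation}
Since $\Psi=\Phi$ on the support of $\Pi$, the operator in the lemma equals
\[
\big(e^{-R\cH}e^\Psi\big)\,\Pi\,\big(e^{-\Phi}e^{-t\cH}e^\Phi\big)\,
\big(e^{-\Phi}\chi_r\big),
\]
and \eqref{Ag1}, \eqref{Ag2} conclude the proof.
\end{proof}

For a bounded Borel functional $X$ on $C([0,K];\C)$, define
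\[
P[X]f(z)=\E_z\Big[X(B)\,e^{-\int_0^KU(B)}\1_{\{B([0,K])\subset D\}}f(B_K)\Big].
\]
Then $P[1]=e^{-K\cH}$ and $\|P[X]\|\le e^{-Ke_0}\sup|X|$.

\begin{lemma}\label{lem:tilted}
There is $\eta_L\to0$ such that, for every observable $F$ and $|\theta|\le1$,
the functional $F_0=F-\mu_\ld(F)$ satisfies
\[
\|P[e^{\theta F_0}]\|\le\exp\big(-Ke_0+\eta_L|\theta|+C\theta^2\big).
\]
\end{lemma}

\begin{proof}
We first show that $\langle\psi,P[F_0]\psi\rangle=o(1)$. By Lemma
\ref{lem:spectrum}, we may replace $\psi$ with $\omega_\ld$. The weights in
$P$ and in \eqref{FKOU} both lie in $[0,1]$, and they differ by at most
\[
\min\Big(1,\ \frac gp\int_0^K|B|^p+\1_{\{\sup|B|\ge r_\ld\}}\Big).
\]
Since $\mu_\ld(F_0)=0$, the claim follows by dominated convergence, uniformly
in $F$. We can therefore write
\[
e^{Ke_0}P[e^{\theta F_0}]=e^{-K(\cH-e_0)}+J,\qquad \|J\|\le C|\theta|,\qquad
|\langle\psi,J\psi\rangle|\le\eta_L|\theta|+C\theta^2 .
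\]
Let $f_1,f_2$ be unit vectors whose components orthogonal to $\psi$ have norms
$s_1,s_2$. By the spectral gap,
\begin{align*}
\langle f_1,e^{-K(\cH-e_0)}f_2\rangle
&\le\sqrt{(1-s_1^2)(1-s_2^2)}+(1-c)s_1s_2\le1-\tfrac c2(s_1^2+s_2^2),\\
\langle f_1,Jf_2\rangle&\le\eta_L|\theta|+C\theta^2+C|\theta|(s_1+s_2).
\end{align*}
By Young's inequality, the sum is at most $1+\eta_L|\theta|+C\theta^2$.
\end{proof}

These three lemmas combine into our main estimate.

\begin{proposition}\label{prop:key}
Let $\ld\ge\tilde\alpha$, $0\le\ld'\le\ld$ and
$E=\Omega\cap\{\ld'\le\Lambda<\ld\}$. Then
\begin{align}
Z(\Lambda<\ld)&\le C\exp\big(SG_\ell(\ld)+gT(b(\ld)+Cg)\big),\label{key1}\\
Z(E)&\le S^C\exp\big(S(G_\ell(\ld)-d(\ld'))+gT(b(\ld)+Cg)\big).\label{key2}
\end{align}
Moreover, for every $\eps>0$ there is $c_\eps>0$ such that, for every
observable $F$,
\begin{equation}\label{key3}
Z\big(E\cap\{|\overline F-\mu_\ld(F)|>\eps\}\big)
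\le\exp\big(S(G_\ell(\ld)-d(\ld'))-c_\eps T\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $\W^U=\1_{\{\Lambda<\ld\}}e^{-\int_0^TU(v)}\W_T$. By the Feynman--Kac
formula, this measure has total mass $\Tr e^{-T\cH}$. So \eqref{key1} follows
from \eqref{dominate} and Lemma \ref{lem:spectrum}.

For $|\theta|\le1$, let
$X_\theta=\exp(\frac{\theta T}K(\overline F-\mu_\ld(F)))$. We shall prove that
\begin{equation}\label{moment}
\int_EX_\theta\,d\W^U\le S^C\exp\Big(-Sd(\ld')-Te_0
+\frac TK\big(\eta_L|\theta|+C\theta^2\big)\Big).
\end{equation}
Together with \eqref{dominate} and Lemma \ref{lem:spectrum}, the case
$\theta=0$ gives \eqref{key2}. Markov's inequality, with $\pm\theta$ a small
multiple of $\eps$, gives \eqref{key3}, because $\log S+gT=o(T)$.

\smallskip
\emph{Step 1: locating the peak.}
Let $r=(r_{\ld'}-S^{-1/2})_+$. As $|\nabla\Phi|\le C\sqrt S$, \eqref{Phid}
gives $2\Phi(r)\ge Sd(\ld')-C$. On $E$, the bound on the oscillation implies
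\[
1\le S^3\int_0^T\chi_r(v(x))\,dx .
\]
On $E$ we also have $|\{x:\Pi(v(x))=0\}|\le\NN/(c_pa_\ld)^2$, by the mass
cutoff. Hence, for $t_0=1+\NN/(c_pa_\ld)^2$ and either sign,
\[
1\le\int_0^{t_0}\Pi(v(\pm t))\,dt .
\]
Since $E$, $X_\theta$ and $\W^U$ are translation invariant, the left side of
\eqref{moment} is at most
\begin{equation}\label{located}
TS^3t_0^2\sup_{0<s,t\le t_0}\int\Pi(v(-s))\,\chi_r(v(0))\,\Pi(v(t))\,
X_\theta\,d\W^U .
\end{equation}

\emph{Step 2: dividing the rest of the torus into blocks.}
Let $R$ be as in Lemma \ref{lem:Agmon}. Put $x_0=t_0+R+1$ and
$n=\lfloor(T-2x_0)/K\rfloor-1$, so that $0\le T-nK\le C\log S$. In the
integral defining $\overline F$, we discard the part outside $[x_0,x_0+nK]$.
Jensen's inequality then gives
\[
X_\theta\le\frac{S^C}K\int_0^K\prod_{j=0}^{n-1}
\exp\big(\theta F_0(v(x_0+y+jK+\cdot))\big)\,dy .
\]
For each $y$, the factors depend on consecutive intervals of length $K$ inside
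$[x_0,T-x_0]$.

\smallskip
\emph{Step 3: estimating the trace.}
Fix $s,t,y$, and replace $X_\theta$ in \eqref{located} with this product. By
the Feynman--Kac formula, the integral becomes the trace of
\[
\big(\chi_re^{-t\cH}\Pi e^{-R\cH}\big)\,e^{-t_1\cH}\,P[e^{\theta F_0}]^n\,
e^{-t_2\cH}\,\big(e^{-R\cH}\Pi e^{-s\cH}\chi_r\big),
\]
where $t_1=x_0+y-t-R\ge1$ and $t_2=T-s-R-(x_0+y+nK)\ge1$. By Lemma
\ref{lem:Agmon}, each of the two outer factors has norm at most
$Ce^{-\Phi(r)}$. By Lemma \ref{lem:spectrum}, the operators $e^{-t_i\cH}$ have
bounded trace norm. So by Lemma \ref{lem:tilted} the trace is at most
\[
C\exp\big(-2\Phi(r)-nKe_0+n(\eta_L|\theta|+C\theta^2)\big).
\]
Since $(T-nK)e_0\le C\log S$, this proves \eqref{moment}.
\end{proof}

\section{Supercritical case and strongly nonlinear critical case}
\label{sec:soliton}

Throughout this section we assume \eqref{regime}, which allows
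$\beta_\infty=\beta_c$. We begin with a lower bound. Its prefactor will decide
the threshold case when $p\ge4$.

\begin{proposition}\label{prop:lb}
We have
$Z(\cS)\ge c\sqrt L\,\exp\big(Sf_L+gT(b(\ld_*)-o(1))\big)$.
\end{proposition}

\begin{proof}
Let $\ld=\ld_L$ and $\zeta=\sqrt S\sum_{n\in\Z}Q_\ld(\cdot+nT)$. The soliton
decays exponentially and $S\le T^2$. So, up to errors $O(e^{-cT})$,
\[
\ld\zeta-\zeta''=g\zeta^{p-1},\qquad
\tfrac12\|\zeta\|_\ld^2-V(\zeta)=Sd(\ld),\qquad M(\zeta)=Sm(\ld).
\]
By the choice of $\ld_L$, we have $M(\zeta)+T\ld^{-1/2}=\NN S+o(1)$. Let $\cE$
be the event of Lemma \ref{lem:local}, so that
$\mu_{\ld,T}(\cE)\ge cS^{-1/2}$. On $\zeta+\cE$ we have $0\le\NN S-M\le1$. By
\eqref{tilt} and the Cameron--Martin theorem,
\begin{align*}
Z(\zeta+\cE)&\ge ce^{SG_\ell(\ld)}\int_\cE\exp\Big(V(\zeta+\ph)
-\tfrac12\|\zeta\|_\ld^2-\int(\ld\zeta-\zeta'')\Re\ph\Big)d\mu_{\ld,T}(\ph)\\
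&\ge ce^{Sf_L}\int_\cE\exp\Big(\frac gp\int\big(|\zeta+\ph|^p-\zeta^p
-p\zeta^{p-1}\Re\ph\big)\Big)d\mu_{\ld,T}(\ph).
\end{align*}
The innermost integrand is nonnegative by convexity. On $\cE$ we have
$|\ph|\le\log S$, so it equals $|\ph|^p+O(e^{-c\sqrt T})$ for
$\sqrt T\le|x|\le T/2$. For the same reason,
$\int_{|x|\le\sqrt T}|\ph|^p=o(T)$. The last condition defining $\cE$ now
gives
\[
Z(\zeta+\cE)\ge cS^{-\frac12}\exp\big(Sf_L+gT(b(\ld_*)-o(1))\big).
\]

On $\zeta+\cE$ we have $\Lambda=\ld_*+o(1)$, so this set lies in $\cS$. Its
translates by $1,2,\dots,\lfloor T\rfloor$ have the same measure. They are
disjoint, because the corresponding translates of $\zeta$ are at mutual
distance at least $c\sqrt S>2\log S$ in $L^\infty$. We conclude by using
$TS^{-1/2}=\sqrt L$.
\end{proof}

\begin{proposition}\label{prop:ub}
We have $Z(\cS)\le S^C\exp\big(Sf_L+gT(b(\ld_*)+o(1))\big)$. Moreover, for
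every $\eps>0$ and every observable $F$,
\begin{equation}\label{solconc}
\nu_L\big(|\Lambda-\ld_*|>\eps\ \text{ or }\
|\overline F-\mu_{\ld_*}(F)|>\eps\ \big|\ \cS\big)\le e^{-c_\eps T}.
\end{equation}
In particular, $\nu_L(\cdot\,|\cS)\to\mu_{\ld_*}$ locally in total variation.
\end{proposition}

\begin{proof}
Let $\ld^j=\ld_-+j/S$. The set $\Omega\cap\cS$ is covered by $O(S)$ events
\[
E_j=\Omega\cap\{\ld^{j-1}\le\Lambda<\ld^j\},\qquad j\ge1,
\]
and $Sd(\ld^{j-1})\ge Sd(\ld^j)-C$. Fix a small $\delta>0$. By \eqref{key2},
\eqref{gap} and Lemma \ref{lem:apriori}, the set $\Omega^c$ and the $E_j$ with
$|\ld^j-\ld_*|\ge\delta$ have total measure at most $e^{S(f_L-c)}$, where
$c=c(\delta)>0$. By \eqref{key2}, the other $E_j$ have total measure at most
\[
S^C\exp\big(Sf_L+gT(b(\ld_*)+C\delta+Cg)\big),
\]
with $C$ independent of $\delta$. This proves the first claim.

Now choose $\delta<\eps/2$ so small that
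$|\mu_\ld(F)-\mu_{\ld_*}(F)|\le\eps/2$ for all $F$ whenever
$|\ld-\ld_*|<\delta$. Suppose that $|\ld^j-\ld_*|<\delta$. On $E_j$, the event
in \eqref{solconc} then forces $|\overline F-\mu_{\ld^j}(F)|>\eps/2$. By
\eqref{key3}, this has measure at most $e^{Sf_L-cT}$. We sum over $j$ and
divide by $Z(\cS)\ge e^{Sf_L}$ to obtain \eqref{solconc}. The last claim
follows from \eqref{criterion}.
\end{proof}

It remains to identify the shape of the peak. We use Gaussian isoperimetry, as
in the proof of large deviation bounds in \cite{Ledoux}.

\begin{proposition}\label{prop:shape}
The convergence \eqref{shape} holds under $\nu_L(\cdot\,|\cS)$, for the values
of $q$ in Theorem \ref{thm:soliton}.
\end{proposition}

\begin{proof}
We verify the hypotheses of Lemma \ref{lem:stability}. Let $\ld=\ld_L$ and
\[
I(v)=\min\big\{\tfrac12\|w\|_\ld^2:\ \|v-w\|_{L^\infty}\le\log S\big\}.
\]
By \eqref{Borell}, $\mu_{\ld,T}(I>t)\le e^{-t}$. By \eqref{tilt} and
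$Z(\cS)\ge e^{Sf_L}$,
\[
\nu_L(\cdot\,|\cS)\le2e^{Sd(\ld)+V}\mu_{\ld,T}.
\]
We split $\Omega$ into the $O(S)$ sets on which $k\le V<k+1$, and obtain
\[
\nu_L\big(\Omega\cap\{I>V+Sd(\ld)+\sqrt S\}\,\big|\,\cS\big)
\le CSe^{-\sqrt S}.
\]
So, with probability tending to $1$, we can write $v=\sqrt Sh+\ph$, where
\[
\|\ph\|_{L^\infty}\le\log S,\qquad
\tfrac12\|h\|_\ld^2\le\frac\beta p\|S^{-\frac12}v\|_{L^p}^p+d(\ld)
+S^{-\frac12}\le C .
\]
Since $p>2$ and $T\le S$, we have $S^{-1/2}\|\ph\|_{L^p}\to0$. Hence
$\cA_\ld(h)\le d(\ld)+o(1)$. As $h$ is bounded in $H^1$, the same holds with
the limiting parameters $(\beta_\infty,\ld_*)$. By \eqref{solconc}, we also
have $\|h\|_{L^\infty}\to a_{\ld_*}$ in probability.

Next we claim that, with an error that tends to $0$ in probability,
\begin{equation}\label{localmass}
\sup_{y}\frac1S\int_{|x-y|\le\sqrt T}|v|^2\le m(\ld_*)+o(1).
\end{equation}
In the supercritical case this follows from the cutoff, as $m(\ld_*)=\NN$. In
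the critical case, fix $\eps>0$ and apply \eqref{solconc} to
$F=k^{-1}\min(|v(0)|^2,k)$, with $k$ large. With probability tending to $1$,
\[
\int\min(|v|^2,k)\ge L\big(\ld_*^{-1/2}-\eps\big).
\]
An interval of length $2\sqrt L$ then carries mass at most
$L(\NN-\ld_*^{-1/2}+\eps)+2k\sqrt L$. By \eqref{balance}, this proves
\eqref{localmass}. Since $\sqrt T(\log S)^2=o(S)$, the bound \eqref{localmass}
also holds for $\sqrt Sh$.

After a translation and a phase rotation, $h(0)=\|h\|_{L^\infty}$. Lemma
\ref{lem:stability}, applied along arbitrary sequences of such configurations,
gives \eqref{shape} for $q=\infty$. Interpolation with the mass cutoff gives
$2<q<\infty$. Finally, let $w=S^{-1/2}v$, translated and rotated in the same
way. On $[-T/2,T/2]$,
\[
\|w-Q_{\ld_*}\|_{L^2}^2\le\NN-\|Q_{\ld_*}\|_{L^2}^2
+2\|w-Q_{\ld_*}\|_{L^\infty}\|Q_{\ld_*}\|_{L^1}.
\]
In the supercritical case the right side tends to $0$, which gives $q=2$.
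\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:soliton}]
We have $G_\ell(\ld_-)\le f_L-c$. In the critical case this is Lemma
\ref{lem:var}, and in the supercritical case it follows from
$G_\ell(\ld_-)\to f_\infty/2$. By \eqref{key1} and Proposition \ref{prop:lb},
$Z(\cD)\le e^{-cS}Z(\cS)$. Since $\log S=O(\log L)$, the theorem follows from
Propositions \ref{prop:lb}, \ref{prop:ub} and \ref{prop:shape}.
\end{proof}

\section{Subcritical case and weakly nonlinear critical case}
\label{sec:diffuse}

The following description of the event $\cD$ holds for every value of
$\beta_\infty$.

\begin{proposition}\label{prop:diffuse}
Let $\gamma=\frac p2-1$. Then
\[
cL^{-\frac12}e^{gL(b(\ld_0)-o(1))}\le e^{-LG_1(\ld_0)}Z(\cD)
\le Ce^{gL(b(\ld_0)+o(1))}.
\]
Moreover, for every $0<\eps<\ld_0$ and every observable $F$, the event
\[
\mathcal B=\{\Lambda\ge\eps\}\cup\{|\overline F-\mu_{\ld_0}(F)|>\eps\}
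\]
satisfies $Z(\cD\cap\mathcal B)\le e^{L(G_1(\ld_0)-c_\eps)}$. In particular,
$\rho_L(\cdot\,|\cD)\to\mu_{\ld_0}$ locally in total variation, and
$L^{-1/2}\|u\|_{L^\infty}\to0$ in probability under $\rho_L(\cdot\,|\cD)$.
\end{proposition}

\begin{proof}
The upper bound on $Z(\cD)$ is \eqref{key1}. For the lower bound we use
\eqref{tilt} with $\ld=\ld_0$.

If $\ld_0=\NN^{-2}$, let $\cE$ be the event of Lemma \ref{lem:local} with
$\zeta=0$. If $\ld_0=\alpha>\NN^{-2}$, define $\cE$ in the same way, but
without the lower bound on the mass. In this second case
$\mu_{\alpha,L}(\cE)\to1$, by Chebyshev's inequality and the estimates in the
proof of that lemma. In both cases $\cE\subset\cD$ and
$\mu_{\ld_0,L}(\cE)\ge cL^{-1/2}$. On $\cE$ we have
\[
(\ld_0-\alpha)(\NN L-M)\le C,\qquad V\ge gL(b(\ld_0)-o(1)),
\]
which gives the lower bound. The same argument without the factor $e^V$ shows
that
\begin{equation}\label{free}
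\mu_{\alpha,L}(M\le\NN L)\ge cL^{-\frac12}e^{LG_1(\ld_0)} .
\end{equation}

To bound $Z(\cD\cap\mathcal B)$, take $\ld=\ld_0$, and combine \eqref{key2}
for $\ld'=\eps$, \eqref{key3} for $\ld'=0$, and Lemma \ref{lem:apriori}. The
last claims follow from \eqref{criterion} and \eqref{Lambda}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diffuse}]
Let $\gamma=\frac p2-1$ and $\beta<\beta_c$. Summing \eqref{key2} over the
events $E_j$ from the proof of Proposition \ref{prop:ub} gives
$Z(\Omega\cap\cS)\le e^{L(f(\beta)+o(1))}$. By Lemmas \ref{lem:apriori} and
\ref{lem:var}, it follows that $Z(\cS)\le e^{L(G_1(\ld_0)-c)}$. Proposition
\ref{prop:diffuse} now gives all the claims in the critical case, and also
\begin{equation}\label{bad}
Z(\mathcal B)\le e^{L(G_1(\ld_0)-c_\eps)} .
\end{equation}

Let now $\gamma>\frac p2-1$ and $\beta>0$. Let $Z$ and $\mathcal B$ refer to
the critical model with coupling $\beta_c/2$. For large $L$ we have
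$\beta L^{-\gamma}\le\frac12\beta_cL^{1-p/2}$, and so $Z_L\rho_L\le Z$ as
measures. Moreover, $Z_L\ge\mu_{\alpha,L}(M\le\NN L)$. By \eqref{free} and
\eqref{bad}, $\rho_L(\mathcal B)\le C\sqrt Le^{-c_\eps L}$, uniformly in $F$.
Both convergence statements follow as before.
\end{proof}

\section{Critical case at the threshold}\label{sec:threshold}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
Let $\beta_L\to\beta_c$. Then Propositions \ref{prop:lb}--\ref{prop:shape} and
\ref{prop:diffuse} all apply. They describe $\rho_L(\cdot\,|\cS)$ and
$\rho_L(\cdot\,|\cD)$, so only the weights of the two events remain to be
found. By Lemma \ref{lem:var},
\[
f_L-G_1(\ld_0)=(\kappa+o(1))(\beta_L-\beta_c).
\]
Put $\Delta_c=\beta_c(b(\ld_0)-b(\ld_c))$, which is positive because
$\ld_c>\ld_0$. The bounds on $Z(\cS)$ and $Z(\cD)$ give
\begin{equation}\label{ratio}
\begin{gathered}
\log\frac{Z(\cS)}{Z(\cD)}=(\kappa+o(1))L(\beta_L-\beta_c)
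-(\Delta_c+o(1))L^{2-\frac p2}+R_L,\\
\tfrac12\log L-C\le R_L\le C\log L .
\end{gathered}
\end{equation}

(1) Take $\beta_L=\beta_c$. If $p<4$, the second term in \eqref{ratio}
dominates $R_L$, so $\rho_L(\cD)\to1$. If $p\ge4$, it is bounded, so
$\rho_L(\cS)\to1$.

(2) For fixed $L$, the function $\pi_L$ is continuous, by dominated
convergence. For every small $\delta>0$, Theorems \ref{thm:diffuse} and
\ref{thm:soliton} give $\pi_L(\beta_c-\delta)\to0$ and
$\pi_L(\beta_c+\delta)\to1$. The intermediate value theorem provides
$\beta_L^*\to\beta_c$ with $\pi_L(\beta_L^*)=\frac12$.

Along any such family, $L^{-1/2}\|u\|_{L^\infty}$ tends in probability to
$Q_c(0)$ on $\cS$, and to $0$ on $\cD$. Thus $\rho_L(\cS)\to\frac12$, and the
left side of \eqref{ratio} tends to $0$. Solving for $\beta_L^*-\beta_c$ gives
both estimates.

(3) Let $\rho_L^*$ and $\rho_L^t$ be the measures with couplings $\beta_L^*$
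and $\beta_L^*+t/L$. Then $\rho_L^t$ is proportional to $e^{tY}\rho_L^*$,
where
\[
Y=\frac1p\int|L^{-\frac12}u|^p .
\]
The event $\Omega$ has probability $1-o(1)$ under both measures, and $Y\le C$
on $\Omega$. Under $\rho_L^*(\cdot\,|\cS)$ we have $Y\to\kappa$ in
probability, by Proposition \ref{prop:shape}. Under $\rho_L^*(\cdot\,|\cD)$ we
have $Y\le\frac\NN p\|L^{-1/2}u\|_{L^\infty}^{p-2}\to0$ in probability.
Therefore, uniformly over observables $F$,
\[
\rho_L^t(F)=\frac{\rho_L^*(Fe^{tY}\1_\Omega)}{\rho_L^*(e^{tY}\1_\Omega)}+o(1)
=\frac{\mu_{\ld_0}(F)+e^{\kappa t}\mu_{\ld_c}(F)}{1+e^{\kappa t}}+o(1).
\qedhere
\]
\end{proof}

\appendix

\section{Estimates for the Gaussian free field}\label{app}

Let $\ph$ have law $\mu_{\ld,T}$. From \eqref{series},
\begin{equation}\label{cov}
\E|\ph(x)|^2=\ld^{-\frac12}\coth(T\sqrt\ld/2),\qquad
\E|\ph(x)-\ph(y)|^2\le2|x-y| .
\end{equation}
We cover the torus with $O(T/h)$ overlapping intervals of length $2h$. On each
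of them we apply Dudley's bound and Gaussian concentration \cite{Ledoux}. This
gives
\begin{equation}\label{modulus}
\mu_{\ld,T}(\osc_h>t)\le C\,\frac Th\,e^{-ct^2/h}
\qquad\text{for }0<h\le1\le T,\ t>0,
\end{equation}
with absolute constants, for every $\ld>0$. For $\ld$ in a compact subset of
$(0,\infty)$, \eqref{cov} and \eqref{modulus} with $h=1$ give
\begin{equation}\label{sup}
\mu_{\ld,T}(\|\ph\|_{L^\infty}>\log S)\le CTe^{-c(\log S)^2}.
\end{equation}

The Cameron--Martin norm of $\mu_{\ld,T}$ is $\|\cdot\|_\ld$. Borell's
inequality \cite{Borell} implies that a closed set of measure at least
$\frac12$, enlarged by the Cameron--Martin ball of radius $r$, has measure at
least $1-e^{-r^2/2}$. By \eqref{sup}, we obtain for all $t\ge0$
\begin{equation}\label{Borell}
\mu_{\ld,T}\Big(\{\|\ph\|_{L^\infty}\le\log S\}
+\{\tfrac12\|w\|_\ld^2\le t\}\Big)\ge1-e^{-t}.
\end{equation}

\begin{lemma}\label{lem:local}
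Let $\zeta\in C(T\T)$ satisfy $M(\zeta)+T\ld^{-1/2}=\NN S+O(1)$. Let $\cE$ be
the set of $\ph$ such that
\begin{gather*}
\NN S-1\le M(\zeta+\ph)\le\NN S,\qquad \|\ph\|_{L^\infty}\le\log S,\\
\frac1p\int|\ph|^p\ge T\big(b(\ld)-L^{-\frac15}\big).
\end{gather*}
Then $\mu_{\ld,T}(\cE)\ge cS^{-1/2}$.
\end{lemma}

\begin{proof}
Let $s_k=(\ld+\xi_k^2)^{-1/2}$, and let $\hat\zeta_k$ be the coefficients of
$\zeta$ in the orthonormal basis of \eqref{series}. Then
\[
X=M(\zeta+\ph)=\sum_k|\hat\zeta_k+s_k\mathbf g_k|^2 .
\]
By \eqref{cov}, $\E X=\NN S+O(1)$. The variance of $X$ is
$\varsigma^2=4\sum_k(s_k^4+s_k^2|\hat\zeta_k|^2)$, which lies in $[cT,CS]$.

The $k$-th summand has a density on $(0,\infty)$ proportional to
\[
e^{-y/(2s_k^2)}I_0\big(|\hat\zeta_k|\sqrt y/s_k^2\big),
\]
where $I_0$ is the modified Bessel function. This density is log-concave,
because $I_0(\sqrt y)=\prod_n(1+y/j_n^2)$, where $j_n$ are the positive zeros
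of $J_0$. Log-concavity is preserved by convolutions and weak limits, so $X$
has a log-concave density. By \cite[Theorem 5.14]{LV}, a log-concave density
on $\R$ with variance $\varsigma^2$ is at least $c/\varsigma$ within distance
$c\varsigma$ of its mean, for an absolute constant $c>0$. Hence the first
condition holds with probability at least $cS^{-1/2}$.

It remains to show that the other two conditions fail with probability
$o(S^{-1/2})$. For the second one, this is \eqref{sup}. For the third one,
\eqref{cov} shows that $\frac1p\int|\ph|^p$ has mean at least $Tb(\ld)$. By
the Gaussian Poincar\'e inequality, its variance is at most
$\ld^{-1}\E\int|\ph|^{2p-2}\le CT$. By Chebyshev's inequality and
$T=\sqrt{LS}$, the third condition fails with probability at most
\[
CL^{\frac25}T^{-1}=CL^{-\frac1{10}}S^{-\frac12}.\qedhere
\]
\end{proof}

\end{document}
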